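# A short proof of the structure theorem for symbolic powers of star configurations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mantero found the minimal generators of the symbolic powers of a star configuration of hypersurfaces, proved that they have complete intersection quotients, and computed their Betti numbers. We prove these results directly, for forms of any degrees over any field. The idea is to order the generators by the first term of the sequence $F_1,\ F_1F_2,\ \dots,\ F_1\cdots F_s,\ F_1^2F_2\cdots F_s,\ \dots$ that they divide. The main proof takes about a page and uses only textbook facts. We also obtain one closed formula for the entire Betti table.

## 1. The theorem and its history

Let $R$ be a standard graded polynomial ring over a field $K$, with homogeneous maximal ideal $\mathfrak m$. Fix integers $1\le c<s$ and $m\ge1$. Let $F_1,\dots,F_s$ be forms of positive degree, any $c+1$ of which form a regular sequence. For $B\subseteq[s]=\{1,\dots,s\}$ put $Q_B=(F_i:i\in B)$. The star configuration ideal and its symbolic power are
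$$I=\bigcap_{|B|=c}Q_B,\qquad I^{(m)}=\bigcap_{\mathfrak p\in\operatorname{Ass}(R/I)}(I^mR_{\mathfrak p}\cap R).$$

For $a\in\mathbb N^s$ write $F^a=\prod F_i^{a_i}$, $a(B)=\sum_{i\in B}a_i$ and $|a|=a([s])$. Vectors are compared componentwise. The unit vectors are $e_i$, and $e_A=\sum_{i\in A}e_i$.

Let $G\subseteq \mathbb N^s$ consist of the vectors obtained as follows: *fill any $c$ coordinates with nonnegative integers of sum $m$, and fill the other $s-c$ coordinates with the largest of these integers.*

For $a\in G$, let $t=t(a)$ be its largest entry and $p=p(a)$ the last position where that entry occurs. Put
$$S(a)=\{i<p:a_i<t\}\cup\{i>p:a_i<t-1\}.$$
At least $s-c+1$ entries of $a$ equal $t$, and we have
$$|a|=m+(s-c)\,t(a),\qquad |S(a)|\le c-1.\tag{1}$$
Let $\prec$ order $G$ by lexicographically increasing $(t(a),p(a))$, with ties broken arbitrarily.

**Theorem 1.**

**(A)** The products $F^a$, $a\in G$, minimally generate $I^{(m)}$.

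**(B)** For every $a\in G$,
$$(F^b:b\prec a):F^a=Q_{S(a)}.$$
Thus $I^{(m)}$ has complete intersection quotients. If all $F_i$ have degree $\delta$, these complete intersections are generated in degree $\delta$.

**(C)** The $i$-th module in the minimal free resolution of $I^{(m)}$ has a basis indexed by the pairs $(a,A)$ with $a\in G$, $A\subseteq S(a)$ and $|A|=i$. The element indexed by $(a,A)$ has degree $\deg F^{a+e_A}$.

### Previous work

Mantero [M] proved (A), the complete intersection quotient property for a particular order $\tau$, and a formula for the Betti numbers when the forms have equal degrees (his Theorems 4.9, 6.13 and 7.4). His proof develops normal forms of monomials in the $F_i$, a symbolic degree, and an index of overlap of partitions.

The simplest earlier route I know has three parts.

1. Biermann et al. [B] independently treated the case where the $F_i$ are variables. They showed that $I^{(m)}$ is *symmetric shifted*, and that such ideals have linear quotients. The latter proof uses a two-level lexicographic order, an existence and uniqueness lemma for partition divisors, and a comparison of monomials within each orbit of the symmetric group.
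2. Geramita, Harbourne, Migliore and Nagel [GHMN, Theorem 3.6] transfer generators and resolutions from variables to forms. Their proof uses basic double linkage, the Cohen–Macaulayness of symbolic powers of matroid ideals, and a deformation of the forms. Mantero also relies on this theorem.
3. Colon ideals need a separate transfer argument, of the kind given by Lin and Shen [LS, §3].

Ficarra and Moradi [FM] gave another proof of linear quotients for variables, using an initial ideal of the relations of the symbolic Rees algebra. Mantero and Nguyen extended the description of the generators to matroids [MN1], and have announced mapping cone resolutions in that generality [MN2].

### What is new

The proof of Theorem 1 makes two simplifications.

* With the order $\prec$, each inclusion in (B) takes a few lines, and the argument works directly for forms. It needs no partitions, tie-breaking rule or uniqueness lemma.
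* We prove (B) *before* knowing that the $F^a$ generate $I^{(m)}$. This bounds the projective dimension of the ideal they generate, so generation can be checked in codimension at most $c$, where it is immediate. The star configuration case of [GHMN, Theorem 3.6] becomes a consequence.

Section 2 contains the whole proof of Theorem 1. Sections 3 and 4 recover Mantero's formulations: the order $\tau$, the generators of $I^{(m)}/I^m$, and the Betti number formula.

The general Betti number formulas in [M] and [B] are sums over partitions or generators, and Mantero considered a closed formula in $s,c,m$ probably out of reach. Formula (4) below is an explicit binomial sum whose number of terms depends only on $c$. To my knowledge it is new.

Several ingredients are borrowed. Lemma 2 and the sets $S(a)$ appear in [B], and the language of covers comes from [HHT]. Assembling Koszul complexes is the method of Herzog and Takayama [HT]. The pair $(t,p)$ plays the role of the largest variable of a monomial in Eliahou–Kervaire [EK].

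We assume only standard facts about regular sequences and Koszul complexes, the horseshoe lemma, and the Auslander–Buchsbaum formula.

## 2. Proof of Theorem 1

Call $a\in\mathbb N^s$ a *cover* if $a(B)\ge m$ for every $c$-subset $B$. Equivalently, the $c$ smallest entries of $a$ have sum at least $m$.

**Lemma 2.** The minimal covers are the elements of $G$. If $a$ is a cover and $a_i<a_p$, then $a+e_i-e_p$ is a cover.

*Proof.* Let $a$ be a minimal cover, say with $a_1\le\dots\le a_s$. Lowering $a_{c+1},\dots,a_s$ to $a_c$ leaves a cover, so these entries equal $a_c$. Also $a_1+\dots+a_c=m$, since otherwise any positive entry could be lowered. So $a\in G$. Conversely, each $a\in G$ is a cover, and it is minimal because every index lies in a $c$-subset $B$ with $a(B)=m$.

Passing from $a$ to $a+e_i-e_p$ lowers $a(B)$ only if $p\in B$ and $i\notin B$. In that case $a(B)-1\ge a((B\setminus\{p\})\cup\{i\})\ge m$. ∎

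**Lemma 3.** If $S\subseteq[s]$, $|S|\le c$ and $a\in\mathbb N^s$, then $(F_i^{a_i+1}:i\in S):F^a=Q_S$.

*Proof.* If $f$ is a nonzerodivisor modulo an ideal $Q$, then $(Q,f^{n+1}):f^n=(Q,f)$. Positive powers of the $F_i$, $i\in S$, form a regular sequence in any order. So taking colons successively by $F_i^{a_i}$, $i\in S$, gives $Q_S$. The remaining factors of $F^a$ are nonzerodivisors modulo $Q_S$. ∎

Put $J=(F^a:a\in G)$. Let $J_{\prec a}$ and $J_{\preceq a}$ be the ideals generated by the $F^b$ with $b\prec a$ and $b\preceq a$, respectively.

### Step 1. The colon ideals

The vectors
$$w(t,p)=(\underbrace{t,\dots,t}_{p},\,t-1,\dots,t-1)\qquad(t\ge1,\ 1\le p\le s)$$
form a chain, increasing with $(t,p)$. Fix $a\in G$ and put $p=p(a)$. The first member of the chain that is $\ge a$ is $w=w(t(a),p)$, and
$$S(a)=\{i:a_i<w_i\}.$$

Let $b\prec a$. Then $b\le w$, and $b\not\le a$ because $a$ is a minimal cover. So $a_i<b_i\le w_i$ for some $i$. Hence $J_{\prec a}\subseteq(F_i^{a_i+1}:i\in S(a))$, and Lemma 3 gives $J_{\prec a}:F^a\subseteq Q_{S(a)}$.

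Conversely, let $i\in S(a)$. Then $a_i<a_p$, so Lemma 2 gives $b\in G$ with
$$b\le a+e_i-e_p\le w-e_p.$$
Since $w-e_p$ is the predecessor of $w$ in the chain, $b\prec a$. As $F^b$ divides $F_iF^a$, this proves (B).

### Step 2. The resolution of $J$

By (B), the module $J_{\preceq a}/J_{\prec a}$ is a shifted copy of $R/Q_{S(a)}$. It is resolved by the Koszul complex on the $F_i$, $i\in S(a)$.

First take the forms to be the variables of $T=K[y_1,\dots,y_s]$. The horseshoe lemma assembles these Koszul complexes into a $\mathbb Z^s$-graded free resolution $L$ of $(y^a:a\in G)$. It has basis elements $[a,A]$, for $A\subseteq S(a)$, of multidegree $a+e_A$. The differential of $[a,A]$ is its Koszul differential plus a combination of elements $[b,A']$ with $b\prec a$ and $|A'|=|A|-1$. By (1), $b\prec a$ implies $|b|\le|a|$. So every nonzero entry of the differential has positive degree.

Now substitute $F_i$ for $y_i$. We get a graded complex $L\otimes_TR\to J\to0$, filtered by the initial segments of $\prec$. The successive quotients are the Koszul complexes above, augmented to $J_{\preceq a}/J_{\prec a}$. These are exact, so the whole complex is exact. The entries of the differential lie in $\mathfrak m$.

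Thus $L\otimes_TR$ is a minimal free resolution of $J$. This proves (A) and (C) with $J$ in place of $I^{(m)}$.

### Step 3. $J=I^{(m)}$

Let $\mathfrak p$ be a prime of height at most $c$. It contains at most $c$ of the forms. Choose a $c$-subset $B$ such that $F_j\notin\mathfrak p$ for all $j\notin B$. Then $IR_{\mathfrak p}=Q_BR_{\mathfrak p}$.

Every $a\in G$ is a cover, so $J\subseteq Q_B^m$. By the definition of $G$, every product of $m$ forms indexed by $B$ equals some $F^a$, $a\in G$, up to a unit of $R_{\mathfrak p}$. Hence
$$JR_{\mathfrak p}=Q_B^mR_{\mathfrak p}=I^mR_{\mathfrak p}.$$

By Step 2 and (1), $\operatorname{pd}R/J\le c$. By Auslander–Buchsbaum, every associated prime of $R/J$ has height at most $c$. Since $I$ is an intersection of complete intersections of height $c$, its associated primes are exactly the primes of height at most $c$ that contain it. Therefore
$$J=\bigcap_{\operatorname{ht}\mathfrak p\le c}(JR_{\mathfrak p}\cap R)=\bigcap_{\operatorname{ht}\mathfrak p\le c}(I^mR_{\mathfrak p}\cap R)=I^{(m)}.$$
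This completes the proof of Theorem 1. ∎

**Remarks.** The proof shows that $R/I^{(m)}$ is Cohen–Macaulay. It also gives $I^{(m)}=\bigcap_{|B|=c}Q_B^m$, since this intersection contains $J$ and agrees with it at every prime of height at most $c$.

When the forms are variables, Lemma 3 needs no bound on $|S|$. Step 1 then uses only that the exponent vectors of the ideal are stable under $a\mapsto a+e_i-e_p$ whenever $a_i<a_p=\max a$. So it also proves that every symmetric shifted ideal has linear quotients [B, Theorem 3.2].

## 3. Mantero's formulations

### Normal forms

For a nonzero $a\in\mathbb N^s$ with largest entry $t$, put
$$A_j=\{i:a_i\ge j\},\qquad d_j=|A_j|-(s-c)\qquad(0\le j\le t).$$
Thus $A_0=[s]$ and $d_0=c$. Mantero's normal form of $F^a$ is $F^{e_{A_1}}\cdots F^{e_{A_t}}$.

We have $a\in G$ exactly when $|A_t|\ge s-c+1$ and $|a|=m+(s-c)t$. Equivalently, $d=(d_1,\dots,d_t)$ is a partition of $m$ into positive parts, necessarily at most $c$. So (A) is [M, Theorem 4.9].

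The set $S(a)$ consists of the complement of $A_{t-1}$ and the elements of $A_{t-1}\setminus A_t$ smaller than $p=\max A_t$. Hence
$$|S(a)|=c-d_{t-1}+h,\qquad h=(\text{position of }p\text{ in }A_{t-1})-|A_t|.\tag{2}$$

### The order $\tau$

This order lists $G$ first by increasing $t$, and then by lexicographically decreasing $d$. Remaining ties are decided at the first differing set $A_j$, by decreasing reverse lexicographic order with $F_1>\dots>F_s$.

**Corollary 4.** Statement (B) also holds for the order $\tau$.

*Proof.* Let $i\in S(a)$, put $u=a+e_i-e_p$, and choose $b\in G$ with $b\le u$. If $b\ne u$, then $t(b)<t(a)$ by (1). If $b=u$, then $t(b)=t(a)=t$, and there are two cases.

* If $a_i<t-1$, one unit moves from $d_t$ to an earlier part.
* If $a_i=t-1$, only $A_t$ changes, with $p$ replaced by $i<p$.

In every case $b$ precedes $a$ in $\tau$. So $(R/Q_{S(a)})(-\deg F^a)$ surjects onto the quotient at $a$ of the $\tau$-filtration of $J$. By (B), the Hilbert series of the sources add up to that of $J$. So do those of the targets. Hence every surjection is an isomorphism. ∎

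Corollary 4 and (2) give [M, Theorem 6.13]. Its three cases are $d_{t-1}=c$, $d_{t-1}=d_t$, and $c>d_{t-1}>d_t$.

To match the notation, recall that Mantero's index of overlap $i_0$ is the last position at which an earlier partition can first differ from $d$. Suppose $d_{t-1}<c$, and let $j$ be the first index with $d_j=d_{t-1}$. Moving a unit from $d_t$ to $d_j$ gives an earlier partition. No earlier partition begins with $d_1,\dots,d_j$, because each later part of $d$ is as large as possible. So $i_0=j$ and $A_{i_0}=A_{t-1}$.

### The symbolic defect

**Corollary 5** ([M, Theorem 4.11]). The module $I^{(m)}/I^m$ is minimally generated by the $F^a$ with $a\in G$ and $|\operatorname{supp}a|\ge s-c+2$. Their number is $|G|-\binom s{c-1}$.

*Proof.* By (A) for $m=1$, the ideal $I^m$ is generated by the $F^u$ where $u$ is a sum of $m$ vectors $e_A$ with $|A|=s-c+1$. Each such $u$ is a cover. If $u\notin G$, then $F^u\in\mathfrak mI^{(m)}$. If $u\in G$, then (1) gives $t(u)=m$, which forces $u=me_A$.

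So the image of $I^m$ in $I^{(m)}/\mathfrak mI^{(m)}$ is spanned by the $\binom s{c-1}$ basis elements $F^{me_A}$. The vectors $me_A$ are exactly the elements of $G$ with support of size $s-c+1$. ∎

## 4. The Betti table

Assume now that all forms have degree $\delta$, and put
$$P_t(z)=\sum_{a\in G,\ t(a)=t}(1+z)^{|S(a)|}.$$
This is nonzero exactly for $\lceil m/c\rceil\le t\le m$. Write $[z^i]$ for the coefficient of $z^i$. By (C) and (1),
$$\beta_{i+1,\ \delta(m+(s-c)t+i)}(R/I^{(m)})=[z^i]P_t(z),$$
and all other Betti numbers in positive homological degree vanish. In particular $P_t(0)$ counts the generators of degree $\delta(m+(s-c)t)$.

Let $E_t(j,n)=[x^n](1+x+\dots+x^{t-1})^j$. Then $E_t(0,n)$ is $1$ for $n=0$ and $0$ otherwise. For $j\ge1$, expanding $(1-x^t)^j(1-x)^{-j}$ gives
$$E_t(j,n)=\sum_{0\le l\le j,\ lt\le n}(-1)^l\binom jl\binom{n-lt+j-1}{j-1}.$$

**Theorem 6.** Let $d$ range over the partitions $c\ge d_1\ge\dots\ge d_t\ge1$ of $m$, with $d_0=c$. Then
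$$P_t(z)=\sum_d\ \prod_{j=1}^{t-1}\binom{s-c+d_{j-1}}{s-c+d_j}\sum_{h=0}^{d_{t-1}-d_t}\binom{s-c+d_t+h-1}{h}(1+z)^{c-d_{t-1}+h}.\tag{3}$$
Moreover,
$$\boxed{\,P_t(z)=\sum_{\substack{j,k\ge0\\ j+k<c}}\binom sj\,E_t\bigl(j,\ m-(c-j)t+k\bigr)\,(1+z)^j(-z)^k.\,}\tag{4}$$

Formula (3) is [M, Theorem 7.4] with its three cases merged.

*Proof.* For (3), fix $d$. The product counts the chains $A_1\supseteq\dots\supseteq A_{t-1}$. By (2), the number $h$ determines the largest element of $A_t$. The other elements of $A_t$ can be chosen in $\binom{|A_t|+h-1}{h}$ ways.

For (4), let $a$ be a vector with largest entry $t$. Put $U=\{i:a_i<t\}$ and $r=|U|$. Then $a\in G$ if and only if $r<c$ and $a(U)=m-(c-r)t$. If $p=s-q$, then $U$ consists of the last $q$ indices and any $r-q$ of the first $s-q-1$.

Give $i\in U$ the weight $x^{a_i}$, multiplied by $1+z$ if $i\in S(a)$. Summing over the values of $a_i$, an index $i<p$ contributes
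$$Y=(1+z)(1+x+\dots+x^{t-1}),$$
and an index $i>p$ contributes $Y-zx^{t-1}$. Thus
$$P_t(z)=\sum_{r=0}^{c-1}[x^{m-(c-r)t}]\sum_{q=0}^r\binom{s-q-1}{r-q}Y^{r-q}(Y-zx^{t-1})^q.$$
Expand the last factor and apply Vandermonde's identity in the form
$$\sum_{q=0}^r\binom{s-q-1}{s-r-1}\binom qk=\binom s{r-k}.$$
The inner sum becomes $\sum_{k=0}^r\binom s{r-k}Y^{r-k}(-zx^{t-1})^k$. Setting $j=r-k$ gives (4). ∎

Mantero's closed formulas for the lower half of the table [M, Theorems 7.7 and 7.8] are the cases in which at most four terms of (4) survive.

**Corollary 7.** Suppose $c\ge2$ and $2\le t\le m\le2t$. Then
$$P_t(z)=\binom s{c-1}\binom{m-t+c-2}{c-2}(1+z)^{c-1}+\Delta,$$
where
$$\Delta=\begin{cases}0,&m\le2t-2,\\[2pt] -\binom s{c-2}z(1+z)^{c-2},&m=2t-1,\\[2pt] \binom s{c-2}\bigl(1-(c-2)z\bigr)(1+z)^{c-2}-(c-1)\binom s{c-1}(1+z)^{c-1},&m=2t,\end{cases}$$
except that $\binom s{c-3}z^2(1+z)^{c-3}$ must be added when $(m,t)=(4,2)$ and $c\ge3$.

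*Proof.* A nonzero term of (4) with $j=c-l$ requires $lt-m\le k\le l-1$.

For $l=1$ we get $E_t(c-1,m-t)$. This equals $\binom{m-t+c-2}{c-2}$, less $c-1$ if $m=2t$. For $l=2$ we need $m\ge2t-1$, and we use $E_t(c-2,0)=1$ and $E_t(c-2,1)=c-2$. For $l\ge3$ the only possibility is $(l,k,m,t)=(3,2,4,2)$. ∎

The strand $t=1$ occurs when $m\le c$. Summing over $h$ in (3) gives
$$[z^i]P_1(z)=\binom{s-c+m+i-1}{i}\binom{s}{c-m-i}.$$

Formula (4) also gives a product formula for the top strand for all large $m$.

**Corollary 8.** Let $t=\lceil m/c\rceil$ and $\varepsilon=ct-m$. If $\varepsilon\le t$, as holds whenever $m\ge(c-1)^2$, then
$$P_t(z)=\sum_{i=0}^{\varepsilon}\binom{s-1}{i}\binom{s-1+\varepsilon-i}{s-1}z^i.$$

*Proof.* Since $E_t(j,n)=E_t(j,j(t-1)-n)$, the factor $E_t$ in (4) equals $E_t(j,\varepsilon-j-k)$. Because $\varepsilon\le t$, this is $[x^{\varepsilon-j-k}](1-x)^{-j}$. Because $\varepsilon<c$, the restriction $j+k<c$ can be dropped. Hence
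$$P_t(z)=[x^\varepsilon]\,\frac1{1+zx}\left(1+\frac{(1+z)x}{1-x}\right)^s=[x^\varepsilon]\,\frac{(1+zx)^{s-1}}{(1-x)^s}.\qquad∎$$

**Example.** For $s=7$, $c=4$, $m=10$ and $t=4$, formula (4) gives
$$350(1+z)^3+21(1+z)^2(3-4z)+7(1+z)z^2=413+1092z+952z^2+273z^3.$$
This agrees with the strand computed partition by partition in the last example of [M].

**Note on the statements in [M].** The numbering above follows the arXiv text, which has two slips relevant to the comparison.

* In Theorem 7.4, the inner sum defining $A_{i-1}$ should start at $0$, as in (3), rather than at $i-1$. Theorem 7.8 there uses the correct range.
* Theorem 4.11 gives two descriptions of the generating set. The second, used in Corollary 5, is the correct one.
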